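\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\per}{\mathrm{per}}

\begin{document}

\title{\textbf{A short proof of the quasiconvexity\\ of the Burkholder--\v{S}ver\'ak integrand}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the quasiconvexity theorem by which Agazzi et al.\ determined the $L^p$ norm of the Beurling--Ahlfors transform. It consists of one energy minimization among functions bounded by $1$, two test functions and one pointwise inequality.
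\end{abstract}

\begingroup
\renewcommand{\abstractname}{AI disclosure}
\begin{abstract}
This note was produced by an AI system. The ideas it takes from earlier work are identified at the end of the introduction.
\end{abstract}
\endgroup

\section{Introduction}

The aim of this note is to simplify the recent solution \cite{Agazzi} of Iwaniec's conjecture. A matrix $A\in\R^{2\times2}$ acts on $\CC=\R^2$ as $Az=a_+z+a_-\bar z$. Its operator norm is $|A|=|a_+|+|a_-|$, and its determinant is $|a_+|^2-|a_-|^2$. The integrand of Burkholder \cite{Burkholder1989} and \v{S}ver\'ak \cite{Sverak} is
\[
L(A)=
\begin{cases}
\det A&\text{if } |A|\leq1,\\
2|a_+|-1&\text{if } |A|>1.
\end{cases}
\]
Throughout, $Q=\R^2/\Z^2$ is the torus of unit area. The main theorem of \cite{Agazzi} is the following.

\begin{theorem}\label{thm:main}
If $A\in\R^{2\times2}$ and $\varphi\in C^\infty_\per(Q;\R^2)$, then
\[
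\int_Q L(A+\D\varphi)\dd x\geq L(A).
\]
\end{theorem}

That is, $L$ is quasiconvex. Guerra \cite{Guerra} had earlier obtained this on symmetric matrices.

The interest of the theorem comes from the Beurling--Ahlfors transform $\mathcal S$, which sends $\partial_{\bar z}\varphi$ to $\partial_z\varphi$, and from Burkholder's integrands
\[
B_p(A)=|A|^{p-1}
\begin{cases}
(p-1)^{-1}|a_+|-|a_-|&\text{if }1<p<2,\\
(p-1)|a_-|-|a_+|&\text{if }2\leq p<\infty.
\end{cases}
\]

\begin{corollary}\label{cor:BA}
Let $1<p<\infty$. Then $B_p$ is quasiconvex, and the norm of $\mathcal S$ on $L^p(\CC;\CC)$ equals $\max\{p-1,(p-1)^{-1}\}$.
\end{corollary}

The passage from the theorem to the corollary is due to Baernstein and Montgomery-Smith \cite{BMS}, and we only recall it. One has $B_2=-\det$, and otherwise $B_p(A)$ is a positive multiple of
\[
\int_0^\infty L(A/t)\,t^{p-1}\dd t\quad(p<2),\qquad
\int_0^\infty (L-\det)(A/t)\,t^{p-1}\dd t\quad(p>2),
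\]
so $B_p$ is quasiconvex. For $p\geq2$, Burkholder's pointwise inequality \cite{Burkholder1988}
\[
p(1-1/p)^{p-1}B_p(A)\leq(p-1)^p|a_-|^p-|a_+|^p
\]
then gives $\|\partial_z\varphi\|_p\leq(p-1)\|\partial_{\bar z}\varphi\|_p$ for $\varphi\in C_c^\infty(\CC)$, after rescaling the support into a unit square. Duality covers $p<2$, and the matching lower bound is Lehto's \cite{Lehto}. The value of the norm was predicted by Iwaniec \cite{Iwaniec}. For earlier upper bounds see \cite{BW,NV,BJ}, and for a restricted form of the quasiconvexity of $B_p$ see \cite{AIPS}.

The proof in \cite{Agazzi} replaces the first component of $u=Az+\varphi$ by its $L^2$-projection onto the $1$-Lipschitz functions. This choice has two costs. The integrand has to be rewritten as a supremum involving the rows of the matrix. Also, the constrained field is a gradient and cannot be varied pointwise, so a construction with cones is needed to show that the constraint is saturated wherever the function has changed.

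Here we replace $u$ by the nearest map $w$ with $|\partial_zw|\leq1$, and both steps disappear. The integrand is already written in terms of $a_+$, so no representation formula is needed. And $\partial_zw$ is an \emph{arbitrary} function with prescribed mean, so saturation follows from one explicit pointwise variation. In exchange we only have to solve Poisson's equation on $Q$ by Fourier series.

From \cite{Agazzi} we keep the plan of comparing $L(\D u)$ with the Jacobian of a projected map, the treatment of the case $|A|>1$, and the use of translations to obtain a sign. The decomposition in Lemma~\ref{lem:balayage} below is not new in substance. It is a complex-valued periodic form of partial balayage \cite{GS}, or of the Br\'ezis--Strauss decomposition \cite{BS}. Ouyang, Spector and Stockdale \cite{OSS} applied such decompositions to singular integrals, and complex versions were given by Ouhabaz \cite{Ouhabaz} and by Ba\~nuelos, Hormozi and Volberg \cite{BHV}.

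The paper \cite{BHV} is the closest to this note. It combines the decomposition with the vanishing of Hessians on level sets and a cancellation of quadratic terms, and finds that the weak-type $(1,1)$ norm of $\mathcal S$ is $2$. Its introduction also names the quasiconvexity of $L$ among the problems in which the decomposition played a role. Its main results are weak-type bounds, however, and we know of no written derivation of Theorem~\ref{thm:main} along these lines. Finally, a variation weighted by the slack in the constraint appears, combined with a mollification, in \cite[Lemma~2.2]{HBL}. What we contribute is the deduction of Theorem~\ref{thm:main} through inequality \eqref{eq:pointwise}, together with a proof of the decomposition that needs no regularization, duality or barrier.

\section{Proof}

We write $\alpha\cdot\beta=\operatorname{Re}(\alpha\bar\beta)$ for $\alpha,\beta\in\CC$. The coefficients $a_+,a_-$ of a differential $\D u$ are $\partial_zu,\partial_{\bar z}u$, and $\Delta=4\partial_z\partial_{\bar z}$. We need two lower bounds for $L$:
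\begin{equation}\label{eq:lower}
L(A)\geq2|a_+|-1\quad\text{for all }A,\qquad\quad
L(A)\geq\det A\quad\text{if }|a_+|\leq1.
\end{equation}
If $|a_+|>1$, the first is an equality. If $|a_+|\leq1$, then $\det A-(2|a_+|-1)=(1-|a_+|)^2-|a_-|^2$ has the sign of $1-|A|$, so $L(A)$ is the larger of $\det A$ and $2|a_+|-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $u=Az+\varphi$ and $f=\partial_zu$, so that $\int_Qf\dd x=a_+$. If $|A|>1$, then by \eqref{eq:lower}
\[
\int_QL(\D u)\dd x\geq2\int_Q|f|\dd x-1\geq2|a_+|-1=L(A).
\]
Let now $|A|\leq1$, so that $|a_+|\leq1$. Take $v$ and $g=f+\Delta v$ from Lemma~\ref{lem:balayage} below, and set $w=u+4\partial_{\bar z}v$. Then $\partial_zw=g$, and we claim that
\begin{equation}\label{eq:pointwise}
L(\D u)\geq\det\D w-2\,g\cdot\Delta v\qquad\text{a.e.\ in }Q.
\end{equation}
Almost everywhere on $\{|g|<1\}$ we have $\D^2v=0$. There $\D w=\D u$ and $|f|=|g|<1$, so \eqref{eq:pointwise} is the second bound in \eqref{eq:lower}. On $\{|g|=1\}$ we have $\det\D w\leq|g|^2=1$, while the first bound gives
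\[
L(\D u)\geq2|f|-1\geq2\,g\cdot f-1=1-2\,g\cdot\Delta v.
\]
This proves \eqref{eq:pointwise}.

The function $\psi=w-Az$ lies in $W^{1,2}_\per(Q;\CC)$. Hence $\partial_z\psi$ and $\partial_{\bar z}\psi$ have mean zero and, by Parseval's identity, equal $L^2$ norms. Integrating \eqref{eq:pointwise} and using $\int_Qg\cdot\Delta v\dd x\leq0$, we obtain
\[
\int_QL(\D u)\dd x\geq\int_Q\bigl(|a_++\partial_z\psi|^2-|a_-+\partial_{\bar z}\psi|^2\bigr)\dd x=\det A=L(A).\qedhere
\]
\end{proof}

It remains to construct $v$.

\begin{lemma}\label{lem:balayage}
Let $f\in L^2(Q;\CC)$ with $|\int_Qf\dd x|\leq1$. There is $v\in W^{2,2}_\per(Q;\CC)$ such that $g=f+\Delta v$ satisfies
\[
|g|\leq1\ \text{ a.e.},\qquad
\D^2v=0\ \text{ a.e.\ on }\{|g|<1\},\qquad
\int_Qg\cdot\Delta v\dd x\leq0.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $\gamma\in L^2(Q;\CC)$ that satisfy $|\gamma|\leq1$ a.e.\ and have the same mean as $f$. It is convex and weakly compact, and it contains a constant. For $\gamma\in\mathcal K$, Fourier series give a unique $v_\gamma\in W^{2,2}_\per\subset L^\infty$ of mean zero with $\Delta v_\gamma=\gamma-f$. The Dirichlet energy $\|\nabla v_\gamma\|_2^2$ is convex and continuous in $\gamma$, so it has a minimizer $g\in\mathcal K$. Put $v=v_g$. Differentiating the energy along the segment from $g$ to $\gamma$ gives
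\begin{equation}\label{eq:VI}
\int_Qv\cdot(\gamma-g)\dd x=-\int_Q\nabla v\cdot\nabla(v_\gamma-v)\dd x\leq0\qquad\text{for all }\gamma\in\mathcal K.
\end{equation}
We make two choices of $\gamma$.

First, let $m=1-|g|\geq0$ and pick $c\in\CC$ with $\int_Qm(v-c)\dd x=0$. Since $v$ is bounded, $\gamma=g+\varepsilon m(v-c)$ lies in $\mathcal K$ for small $\varepsilon>0$, and \eqref{eq:VI} becomes
\[
\int_Qm\,|v-c|^2\dd x\leq0.
\]
So $v=c$ a.e.\ on $\{|g|<1\}$. The gradient of a Sobolev function vanishes a.e.\ on any set where the function is constant \cite[Lemma~7.7]{GT}. Applying this to $v$ and then to $\nabla v$, we get $\D^2v=0$ a.e.\ on $\{|g|<1\}$.

Second, take $\gamma=g(\cdot-y)$ with $y\in\R^2$. Then \eqref{eq:VI} says that
\[
\Phi(y)=\int_Qg(x)\cdot v(x+y)\dd x
\]
has a maximum at $y=0$. Being a convolution of an $L^2$ function with a $W^{2,2}$ function, $\Phi$ is of class $C^2$, and so $\int_Qg\cdot\Delta v\dd x=\Delta\Phi(0)\leq0$.
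\end{proof}

\end{document}
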